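\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Uniform Bounds for a Structured Population Model of Cell Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Doumic, Marciniak-Czochra, Perthame and Zubelli~\cite{DMPZ} that the solutions of their cell differentiation model are uniformly bounded. It consists of one integration along a characteristic and one linear differential inequality. The proof covers all bounded nonnegative initial data, requires less of the coefficients than the original one, and yields explicit bounds. We also deduce the extinction and persistence theorems of the same paper, with asymptotic bounds that do not depend on the initial data.
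\end{abstract}

\tableofcontents

\section*{Introduction}

Tissues such as blood are renewed by a pool of stem cells. Their offspring pass through a progenitor phase and become mature cells, which in turn inhibit the self-renewal of the stem cells. This feedback acts with a lag, because maturation takes time, and the cell counts may oscillate. A basic question is whether the feedback still keeps them bounded.

Doumic, Marciniak-Czochra, Perthame and Zubelli~\cite{DMPZ} answered this question for a continuous version of the compartmental model of~\cite{MC}. In their model, the progenitor density $u(x,t)$ solves a transport equation coupled to the numbers $w(t)$ of stem cells and $v(t)$ of mature cells. Their main theorem, \cite[Theorem 2.1]{DMPZ}, states that all three are uniformly bounded.\footnote{Statement numbers and descriptions of proofs refer to the arXiv version of~\cite{DMPZ}.} The proof derives a second transport equation, for $\partial_x\ln u$, computes its boundary value, and estimates its solution with the roles of $x$ and $t$ exchanged. An integration in $x$ then compares $u$ with $w$, and a Riccati inequality for $w/v$ compares $w$ with $v$. Quotients of this kind have also been used for compartmental and clonal selection models~\cite{KSM,LMS}.

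Another approach eliminates $u$ and studies an equation with state-dependent delay~\cite{AGMV,BGR,GW}. In that setting, Getto and R\"ost~\cite{GR} obtained extinction, dissipativity and uniform persistence, for a class of equations with a more general maturation term. Their boundedness argument uses two thresholds. If $w$ stays long enough above the first, it starts to decrease, and the second is too high to be reached in the meantime. For uniform persistence they use compactness and abstract persistence theory.

We keep the plan of~\cite{DMPZ}, which is to compare $u$ with $w$ and then $w$ with $v$, and we obtain each comparison directly. Along a characteristic issued from $x=0$, the functions $u$ and $w$ start from the same value and have bounded growth rates, and the transit time is bounded. Hence $u(x,t)$ is comparable to $w(t)$ \emph{at the same time} $t$, and the lag plays no further role. It follows that, for a suitable $c>0$, the linear combination $y=cw-v$ satisfies $y'\le-\mu y$, where $\mu$ is the death rate of mature cells. Thus $w$ cannot be large unless $v$ is large, and then $w$ cannot grow. The argument needs no equation for a derivative of $u$, no division by an unknown, and no waiting time above a threshold.

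Section~\ref{sec:model} recalls the model and fixes the assumptions. Section~\ref{sec:bounds} contains the proof of the uniform bounds. Section~\ref{sec:ext} applies the same two estimates to extinction and persistence, and Section~\ref{sec:final} comments on their scope.

\section{Model and Assumptions}\label{sec:model}

\subsection{The Equations}

Let $x^*>0$ and $\mu>0$. For maturity levels $x\in[0,x^*]$, the system studied in~\cite{DMPZ} is
\begin{align}
w'(t)&=\alpha(v(t))\,w(t),\label{eq:w}\\
\partial_tu(x,t)+\partial_x[g(x,v(t))\,u(x,t)]&=p(x)\,u(x,t),\label{eq:u}\\
u(0,t)&=w(t),\label{eq:bc}\\
v'(t)&=g(x^*,v(t))\,u(x^*,t)-\mu v(t),\label{eq:v}
\end{align}
with
\begin{equation}\label{eq:id}
w(0)=w_0\ge0,\qquad u(x,0)=u_0(x)\ge0,\qquad v(0)=v_0\ge0.
\end{equation}
Here $\alpha$ is the net growth rate of stem cells, while $g$ and $p$ are the maturation speed and the proliferation rate of progenitors. We assume that these coefficients are Borel functions, that $g$ is $C^1$ in $x$, and that
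\begin{gather}
\alpha,\ p,\ g_x\ \text{ are bounded},\label{A1}\\
\text{there is } R>0 \text{ such that } \alpha(v)\le0 \text{ for all } v\ge R,\label{A2}\\
0<g_-\le g(x,v)\le g_+<\infty\quad\text{on }[0,x^*]\times[0,\infty).\label{A3}
\end{gather}
The hypotheses of \cite[Theorem 2.1]{DMPZ} imply these. Besides \eqref{A3}, they ask that $g_x$ and $g_{xx}$ be bounded, that $p$ and $u_0$ be $C^1$, and that $\alpha$ be continuous and decreasing with a finite negative limit at infinity.

\subsection{Solutions and Characteristics}

We consider nonnegative solutions on an interval $[0,T)$, with $T\le\infty$. The functions $w$ and $v$ are locally absolutely continuous, and differential relations hold almost everywhere. A characteristic is a solution of $X'(s)=g(X(s),v(s))$. Exactly one passes through each point, since $g$ is uniformly Lipschitz in $x$. As usual, Equation~\eqref{eq:u} means that $u$ is absolutely continuous along characteristics, with
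\begin{equation}\label{eq:char}
\frac{d}{ds}u(X(s),s)=\big[p(X(s))-g_x(X(s),v(s))\big]\,u(X(s),s).
\end{equation}
For classical solutions this is the chain rule. We do not require $u_0(0)=w_0$, and at the corner we set $u(0,0)=w_0$.

Like \cite[Theorem 2.1]{DMPZ}, the results below are estimates on a given solution. Well-posedness is a separate matter; see~\cite{BGR,GW} for the delay formulation.

\section{Uniform Bounds}\label{sec:bounds}

We use four constants, which depend only on the coefficients:
\[
\tau=\frac{x^*}{g_-},\qquad K=\sup|\alpha|+\sup|p-g_x|,\qquad M=e^{K\tau},\qquad c=\frac{g_-}{M(K+\mu)}.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{A1}--\eqref{A3} and let $u_0$ be bounded. Then every solution of System~\eqref{eq:w}--\eqref{eq:id} satisfies, for all $x\in[0,x^*]$ and $t\in[0,T)$,
\begin{align*}
w(t)&\le W:=Mw_0+R/c,\\
u(x,t)&\le U:=M\max\{W,\ \sup u_0\},\\
v(t)&\le\max\{v_0,\ g_+U/\mu\}.
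\end{align*}
\end{theorem}

We begin with the comparison of $u$ and $w$, which takes the place of Lemmas 2.2 and 2.3\,(i),\,(iii) of~\cite{DMPZ}.

\begin{lemma}\label{lem}
At each point $(x,t)$, either
\begin{equation}\label{eq:uw}
w(t)/M\le u(x,t)\le Mw(t),
\end{equation}
or $t<\tau$ and $(\inf u_0)/M\le u(x,t)\le M\sup u_0$.
\end{lemma}

\begin{proof}
Follow the characteristic $X$ through $(x,t)$ backwards until it meets one of the axes, at a time $\sigma\ge0$. Its speed is at least $g_-$, so $t-\sigma\le(x^*-X(\sigma))/g_-\le\tau$.

If $X(\sigma)=0$, then $u(X(\sigma),\sigma)=w(\sigma)$. Integrating the linear equations \eqref{eq:char} and \eqref{eq:w}, with coefficients evaluated at $(X(s),v(s))$, gives
\[
u(x,t)=w(\sigma)\exp\int_\sigma^t(p-g_x)\,ds=w(t)\exp\int_\sigma^t(p-g_x-\alpha)\,ds .
\]
The last integral lies in $[-K\tau,K\tau]$, which proves \eqref{eq:uw}.

If $X(\sigma)>0$, then $\sigma=0$, $t<\tau$ and $u(x,t)=u_0(X(0))\exp\int_0^t(p-g_x)\,ds$. This gives the second alternative.
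\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t\le\tau$, Equation~\eqref{eq:w} gives $w(t)\le Mw_0\le W$. For $t\ge\tau$, we have by \eqref{eq:uw} and the choice of $c$
\[
(cw-v)'+\mu(cw-v)=c\,(\alpha(v)+\mu)\,w-g(x^*,v)\,u(x^*,t)\le\Big[c(K+\mu)-\frac{g_-}{M}\Big]w=0 .
\]
Since $cw(\tau)-v(\tau)\le cMw_0$, it follows that
\begin{equation}\label{eq:wv}
w(t)\le Mw_0\,e^{-\mu(t-\tau)}+v(t)/c,\qquad t\ge\tau.
\end{equation}
Thus $w>W$ forces $v>R$, and then $w'\le0$ by \eqref{A2}. So $w$ never rises above $W$.

Lemma~\ref{lem} now gives $u\le U$. Hence $v'\le g_+U-\mu v$, which gives the bound on $v$.
\end{proof}

For the behavior at large times, we take $T=\infty$ and return to the hypothesis on $\alpha$ made in~\cite{DMPZ}, in the form
\begin{equation}\label{A4}
\alpha\ \text{ is continuous and nonincreasing},\qquad \alpha(R)<0.
\end{equation}
The bounds then become independent of the initial data.

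\begin{corollary}\label{cor}
If \eqref{A4} holds in addition to the assumptions of Theorem~\ref{thm:main}, then
\[
\limsup_{t\to\infty}w(t)\le\frac Rc,\qquad
\limsup_{t\to\infty}\,\sup_xu(x,t)\le\frac{MR}{c},\qquad
\limsup_{t\to\infty}v(t)\le V:=\frac{g_+MR}{\mu c}.
\]
\end{corollary}

\begin{proof}
Let $\varepsilon>0$. By \eqref{eq:wv}, for large $t$ the inequality $w>R/c+\varepsilon$ forces $v>R$, and hence $w'\le\alpha(R)w$. As $\alpha(R)<0$, the function $w$ is eventually at most $R/c+\varepsilon$. The other two bounds follow from $u\le Mw$ and $v'\le g_+Mw-\mu v$, which hold for $t\ge\tau$.
\end{proof}

\section{Extinction and Uniform Persistence}\label{sec:ext}

In this section \eqref{A1}--\eqref{A3} and \eqref{A4} hold, $u_0$ is bounded, and $T=\infty$. The next two results contain Theorems 3.1 and 3.2 of~\cite{DMPZ}. They add the critical case $\alpha(0)=0$ and a lower bound independent of the data. For the delay formulation, these two refinements, as well as ultimate boundedness, are due to Getto and R\"ost~\cite{GR}.

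\begin{theorem}
If $\alpha(v)<0$ for all $v>0$, then $w(t)$, $\sup_xu(x,t)$ and $v(t)$ tend to zero. If $\alpha(0)<0$, they are $O(e^{-\lambda t})$ for every $\lambda<\min\{-\alpha(0),\mu\}$.
\end{theorem}

\begin{proof}
In the first case Corollary~\ref{cor} applies with every $R>0$, and $c$ and $M$ do not depend on $R$. In the second case $w(t)\le w_0e^{\alpha(0)t}$, and we use again $u\le Mw$ and $v'\le g_+Mw-\mu v$ for $t\ge\tau$.
\end{proof}

When $\alpha(0)>0$, we modify $w$ by a factor that makes its growth rate positive whenever $w$ is small. This device is in the spirit of the average Lyapunov functions of Hofbauer~\cite{Hof}.

\begin{theorem}
Let $\alpha(0)>0$. There is $\eta>0$, depending only on the coefficients, such that every solution with $w_0>0$ satisfies
\[
\liminf_{t\to\infty}w(t)\ge\eta,\qquad
\liminf_{t\to\infty}\,\inf_xu(x,t)\ge\eta/M,\qquad
\liminf_{t\to\infty}v(t)\ge c\eta .
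\]
If also $v_0>0$ and $\inf u_0>0$, then $w$, $u$ and $v$ have a positive lower bound valid for all $t\ge0$.
\end{theorem}

\begin{proof}
Let $a=\alpha(0)/2$, choose $r>0$ such that $\alpha\ge a$ on $[0,r]$, and put $k=(a+K)/(\mu r)$. Then $\alpha(v)+k\mu v\ge a$ for all $v\ge0$. The function $\Phi=we^{-kv}$ is positive. For large $t$ we have \eqref{eq:uw} and, by Corollary~\ref{cor}, $v\le2V$. Therefore
\[
\frac{\Phi'}{\Phi}=\alpha(v)+k\mu v-k\,g(x^*,v)\,u(x^*,t)\ge a-kg_+Mw\ge a-b\,\Phi,
\qquad b:=kg_+Me^{2kV}.
\]
Equivalently, $(1/\Phi)'\le b-a/\Phi$, so that $\liminf w\ge\liminf\Phi\ge\eta:=a/b$. The bounds on $u$ and $v$ follow from \eqref{eq:uw} and \eqref{eq:wv}.

For the last assertion it remains to consider a bounded time interval. There we use $w(t)\ge w_0e^{-Kt}$, $v(t)\ge v_0e^{-\mu t}$ and the lower bounds of Lemma~\ref{lem}.
\end{proof}

\section{Final Remarks}\label{sec:final}

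The constants in the original proof involve $\sup|\partial_x\ln u_0|$ and $w_0/v_0$, so that proof applies directly only to positive data. The proof above treats all the nonnegative data allowed by the statement at once, including a tissue that starts from stem cells alone. It also shows that the stem cell bound can be chosen affine in $w_0$ and independent of $u_0$, $v_0$ and $g_+$.

The transport equation enters only through Lemma~\ref{lem}, where neither the sign nor the form of $p$ matters. One may therefore replace $p(x)$ by any bounded net rate $p(x,v)-d(x)$, which allows for regulated proliferation and for death of progenitors. One may also replace \eqref{eq:bc} by $u(0,t)=\beta(v(t))\,w(t)$ with $1/B\le\beta\le B$ for some $B\ge1$. The only change is then to take $M=Be^{K\tau}$.

\end{document}
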